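\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{The number of multicolour containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multicolour container theorem of Falgas-Ravry, O'Connell and Uzzell covers the $k$-colourings of $K_n$ that avoid a family of $N$-vertex colourings by a few templates, each of which almost avoids the family. There $N$ is fixed.

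We prove a version, for complete hypergraphs of any uniformity, in which the constant is independent of $N$ and a single collection of templates serves all forbidden families at once. Our bound is best possible up to a constant factor unless $N$ grows very slowly. For graphs with $N\ge\sqrt{\ln n}$, the logarithm of the number of containers needed has order
\[
n^{2-2/(N+1)}\big/\log^{(k-2)}\bigl(\tfrac{\ln n}{N}\bigr),
\]
where $\log^{(k-2)}$ is the $(k-2)$-fold iterated logarithm. In particular, $\ee^{o(n^2)}$ containers suffice precisely when $N=o(\log n)$. We deduce counting and transference results which are uniform over all order-hereditary properties.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation and basic definitions}

Fix integers $r,k\ge2$. We write $[n]=\{1,\dots,n\}$, and $A^{(r)}$ for the set of $r$-subsets of $A$. The members of $[n]^{(r)}$ are the \emph{edges} of $K_n^{(r)}$, and a \emph{colouring} of $K_n^{(r)}$ is a map $c\colon[n]^{(r)}\to[k]$. For an $N$-set $A\subseteq[n]$, the increasing bijection $[N]\to A$ pulls $c$ back to a colouring $c_{|A}$ of $K_N^{(r)}$. A sequence $\PP=(\PP_n)$, with $\PP_n$ a set of colourings of $K_n^{(r)}$, is an \emph{order-hereditary property} if $c_{|A}\in\PP_{|A|}$ for all $c\in\PP_n$ and $A\subseteq[n]$.

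Given $n\ge N>r$, we put
\[
s=\binom Nr,\qquad m=\frac{s-1}{N-r},\qquad L=\frac{\ln n}{m},
\]
so that $n^{-1/m}=\ee^{-L}$. For graphs, $m=(N+1)/2$. The identities $s-1=\sum_{i=r}^{N-1}\binom i{r-1}$ and $\binom{N-1}{r-1}=rs/N$ give
\begin{equation}\label{eq:m}
2\le m\le\binom{N-1}{r-1}\le rm .
\end{equation}
Hence $m=\Theta(N^{r-1})$, $N=O(m)$ and $m\le s=O(m^2)$. Implicit constants may depend on $r$, $k$ and an error parameter $\eps$, but \emph{never on $n$ or $N$}. Iterated logarithms are truncated at $1$:
\[
\log^{(0)}x=\max\{1,x\},\qquad \log^{(j+1)}x=\max\{1,\ln\log^{(j)}x\}.
\]

\subsection{Background: speeds of hereditary properties}

Alekseev~\cite{Ale} and Bollob\'as and Thomason~\cite{BT} found the asymptotics of $\log|\PP_n|$ for all hereditary properties of graphs. Falgas-Ravry, O'Connell and Uzzell~\cite{FOU} and, independently, Terry~\cite{Terry} treated coloured graphs and hypergraphs. They showed that $\log|\PP_n|$ is governed by the largest product set of colourings inside $\PP_n$.

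Less is known when the forbidden structures grow with $n$. Bollob\'as and Nikiforov~\cite{BN} counted the graphs avoiding a single subgraph or induced subgraph of order $o(\log n)$. Growing cliques were studied by Mousset, Nenadov and Steger~\cite{MNS}. Balogh and Samotij~\cite{BS} described typical $K_N$-free graphs for $N$ up to a constant multiple of $\log n/\log\log n$.

\subsection{Background: containers}

The results of~\cite{FOU,Terry} rest on the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The main theorem of~\cite{FOU} (Theorem~2.6 there) concerns a family $\FF$ of colourings of $K_N$. It covers the colourings of $K_n$ avoiding $\FF$ by a collection $\TT$ of product sets, each almost avoiding $\FF$, with
\[
\ln|\TT|\le C(k,\eps,N)\,n^{2-1/(2s-1)} .
\]
The general theorems of~\cite{BMS,ST} improve this to $C(r,k,\eps,N)\,n^{r-1/m}\log n$.

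The dependence on $N$ comes from applying a container lemma to an $s$-uniform hypergraph. Balogh and Samotij~\cite{BS} made the loss in such lemmas polynomial in $s$, and Campos and Samotij~\cite{CS} made it quadratic. Very recently Campos and Cheng~\cite{CC} reduced it to $O(\log v\log s)$, where $v$ is the order of the hypergraph. In our setting these lemmas give bounds exceeding $n^{r-1/m}$ by at least the loss. They therefore say nothing once $N^{r-1}$ is much larger than $\log n/\log\log n$.

\subsection{Contributions of this paper}

Our main result, Theorem~\ref{thm:main}, gives for all $n\ge N>r$ a container family with
\[
\ln|\TT|=O\biggl(\frac{(1+L)^{2/m}}{\log^{(k-2)}\min\{L,m\}}\;n^{r-1/m}\biggr).
\]
For fixed $N$ this is at least as strong as the bounds above, since $m\ge2$. It goes beyond them in three ways.

First, it covers the whole range of $N$. The bound is $o(n^r)$ whenever $N^{r-1}=o(\log n)$, and otherwise no such bound is possible.

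Second, it has the correct order of magnitude. Theorem~\ref{thm:lower} matches it up to a constant factor when $k\ge3$ and $N^{r-1}\ge\ln\ln n$, and when $k=2$ and $N^{r-1}\ge\sqrt{\ln n}$. The answer is typically \emph{smaller} than $n^{r-1/m}$, and each additional colour iterates the logarithm in the saving once more.

Third, $\TT$ does not depend on $\FF$. Every colouring $c$ has a container such that each colouring it allows on a typical $N$-set already occurs in $c$.

For smaller $N$ our upper and lower bounds do not match; the gaps are described in Section~\ref{sec:remarks}.

We use no container lemma. Instead we approximate a colouring by a random model that has a short description, and then round the model to a container. The model is built by a potential argument of the kind used by Frieze and Kannan~\cite{FK} and by Trevisan, Tulsiani and Vadhan~\cite{TTV}. Dense models were used for sparse random transference by Conlon and Gowers~\cite{CG}; see also Nenadov~\cite{Nen}. Our test sets are described by their interaction with a small random set of vertices, an idea familiar from property testing~\cite{GGR}. The weighted second moment computation is close to those in~\cite{CS,ACDFM}.

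\subsection{Structure of the paper}

Section~\ref{sec:containers} contains the statements of our container theorems and the proof of the upper bound. In Section~\ref{sec:counting} we deduce counting and transference results. Section~\ref{sec:examples} gives the examples that show sharpness, and Section~\ref{sec:remarks} lists open problems.

\section{Multicolour containers}\label{sec:containers}

\subsection{Key definitions: templates and entropy}

Let $W=[n]^{(r)}\times[k]$ be the set of coloured edges. For $X\subseteq W$, the \emph{palette} of an edge $e$ is $X(e)=\{a:(e,a)\in X\}$. We call $X$ a \emph{partial colouring} if each palette has at most one element.

\begin{definition}[Templates, following \cite{FOU}]
A \emph{template} is a set $t\subseteq W$ with no empty palette. Its \emph{realisations} are the colourings $c$ with $c(e)\in t(e)$ for all $e$, and we denote their set by $\langle t\rangle$. Its \emph{entropy} is $\Ent(t)=\log_k|\langle t\rangle|=\sum_e\log_k|t(e)|$.
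\end{definition}

We identify a colouring with the template that has it as its only realisation. Let $H$ be a colouring of $K_N^{(r)}$ and let $A\in[n]^{(N)}$. The \emph{copy of $H$ on $A$} is the set of $s$ coloured edges obtained from $H$ by the incre1asing bijection $[N]\to A$. We say that $H$ \emph{occurs in $X$ on $A$} if $X$ contains this copy, and that $H$ \emph{occurs in $X$} if it does so on some $A$.

\begin{definition}[Container families]
Let $\FF$ be a set of colourings of $K_N^{(r)}$. An $N$-set $A$ is \emph{bad} for a template $t$ if a member of $\FF$ occurs in $t$ on $A$. A set $\TT$ of templates is an \emph{$(\FF,\eps)$-container family} if
\begin{enumerate}[(i)]
\item every template with no bad set is contained in a member of $\TT$, and
\item every member of $\TT$ has at most $\eps\binom nN$ bad sets.
\end{enumerate}
We write $\tau(n,N)$ for the maximum over $\FF$ of the minimum of $\ln|\TT|$ over such families.
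\end{definition}

In~\cite{FOU} a bad set is counted once for each member of $\FF$ occurring on it. For fixed $N$ the two conventions differ only by a constant factor in $\eps$.

\subsection{Container families}

\begin{theorem}\label{thm:main}
For all $r,k\ge2$ and $0<\eps<1$ there is $C=C(r,k,\eps)$ such that, for all $n\ge N>r$, there is a set $\TT$ of templates with the following properties.
\begin{enumerate}[(i)]
\item For every template $u$ there is $t\in\TT$ with $u\subseteq t$ such that, for all but at most $\eps\binom nN$ sets $A\in[n]^{(N)}$, every colouring that occurs in $t$ on $A$ also occurs in $u$.
\item $\displaystyle \ln|\TT|\le C\,\frac{(1+L)^{2/m}}{\log^{(k-2)}\min\{L,m\}}\;n^{r-1/m}$.
\end{enumerate}
\end{theorem}

By (i), for \emph{every} $\FF$ the members of $\TT$ with at most $\eps\binom nN$ bad sets form an $(\FF,\eps)$-container family. Thus (ii) is an upper bound on $\tau(n,N)$. In Section~\ref{sec:examples} we prove the following lower bound.

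\begin{theorem}\label{thm:lower}
For all $r,k\ge2$ and $0<\eps<1$ there is $c=c(r,k,\eps)>0$ such that, for all $n\ge N>r$,
\[
\tau(n,N)\ge \frac{c\,n^{r-1/m}}{\log^{(k-2)}\min\{L,s\}}-1 .
\]
\end{theorem}

\begin{corollary}\label{cor:order}
Let $n$ be large. If $k\ge3$ and $N^{r-1}\ge\ln\ln n$, or if $k=2$ and $N^{r-1}\ge\sqrt{\ln n}$, then
\[
\tau(n,N)=\Theta\biggl(\frac{n^{r-1/m}}{\log^{(k-2)}\min\{L,m\}}\biggr).
\]
Moreover, for any $N=N(n)$ we have $\tau(n,N)=o(n^r)$ if and only if $N^{r-1}=o(\log n)$.
\end{corollary}

\begin{proof}
In both ranges $(1+L)^{2/m}=O(1)$. The denominators in the two theorems have the same order: for $k\ge3$ because $m\le s=O(m^2)$, and for $k=2$ because $L=O(m)$. For the last claim, the two theorems show that $\tau(n,N)/n^r\to0$ if and only if $L\to\infty$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}.

\subsection{Parameters and two preliminary lemmas}

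Put $C_1=16/\eps$. By \eqref{eq:m} there is $C_2=C_2(r,k,\eps)$ with
\begin{equation}\label{eq:C2}
4N^3k^{\binom{N-1}{r-1}}/\eps\le \ee^{C_2m}.
\end{equation}
Choose constants $C_3,C_4,C_5,L_0$ in this order, each sufficiently large in terms of $r,k,\eps$ and its predecessors. Implicit constants will not depend on these four.

If $L\le L_0$, we take $\TT$ to be the set of all templates and $t=u$. So assume $L>L_0$. Let $p$ be the least integer power of $\ee$ which is at least $C_5L^{2/m}\ee^{-L}$, and set
\[
\eta=\ee^{-C_3m},\qquad \alpha=\ee^{-C_4m}L^{-2},\qquad
\Lambda=\Bigl\lfloor\min\Bigl\{m,\frac L{12r}\Bigr\}\Bigr\rfloor,\qquad \lambda=\log^{(k-2)}\Lambda .
\]
Note that $\lambda\le\Lambda\le m$. Since $n=\ee^{mL}$, $m\ge2$ and $L_0$ is large, we have $n\ge2N$ and
\begin{gather}
np^m\ge C_5^mL^2,\qquad \ee^{-L}\le p\le\ee^{-L/2},\qquad 2\le\Lambda\le\frac{\ln(1/p)}{6r},\qquad 3k\Lambda p\ee^{\Lambda}\le1,\label{eq:p}\\
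\alpha n\ge\ee^{mL/2},\qquad \alpha^rn^rp\ge\ee^{mL/2},\qquad \eta^{-1}L\,(s+n+\ln|W|)\le p|W|/m.\label{eq:large}
\end{gather}

We will twice use the standard random covering argument.

\begin{lemma}\label{lem:cover}
Let $\mathcal U$ be a family of subsets of $W$. Suppose that a random object suits each $u\in\mathcal U$ with probability at least $\beta$. Then there is a list of $\lceil|W|/\beta\rceil$ objects containing, for each $u\in\mathcal U$, one that suits $u$.
\end{lemma}

\begin{proof}
Take independent samples. Each of the at most $2^{|W|}$ sets $u$ is missed with probability at most $\ee^{-|W|}$.
\end{proof}

The next lemma is the source of the iterated logarithm.

\begin{lemma}\label{lem:Z}
There are an integer $0\le b\le\Lambda$ and a random integer $Z\in[-b,\Lambda]$ such that
\begin{enumerate}[(i)]
\item $\E\,\ee^Z=O(1/\lambda)$, and in particular $\ee^{-b}=O(1/\lambda)$;
\item $\Prob(Z>-b)\le1/2$;
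\item if $I$ is a set of at most $k$ integers in $[-b,\Lambda]$ with $\Lambda\in I$, and $h=\min I$, then
\[
\E\bigl[\min\{i\in I:i\ge Z\}-h\bigr]\ge-2h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda$ is at most a suitable constant depending on $k$, take $b=0$ and $Z=0$. Otherwise let $z_k=\Lambda$ and $z_j=\lfloor\frac12\ln z_{j+1}\rfloor$ for $j=k-1,\dots,2$. Then $\zeta=z_2$ is large and $\zeta=\Theta(\lambda)$. Put $b=\lceil\ln\zeta\rceil$ and
\[
\Prob(Z=-i)=4\ee^{i/2}/\zeta\quad(0\le i<b),\qquad \Prob(Z=z_j)=\ee^{-z_j}/\zeta\quad(2\le j<k).
\]
These probabilities sum to $O(\zeta^{-1/2})\le1/2$, and we give the remaining mass to $-b$. Parts (i) and (ii) follow.

In (iii) the random variable is nonnegative, so we may assume $h<0$. If $I$ misses the interval $(h,\zeta)$, then the event $Z=h+1$ contributes at least $4\ee^{(|h|-1)/2}\ge2|h|$ to the expectation. Otherwise $I$ has two elements below $z_2$ and also contains $z_k$. It therefore misses one of the $k-2$ intervals $[z_j,z_{j+1})$ with $2\le j<k$. The event $Z=z_j$ then contributes at least
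\[
\ee^{-z_j}z_{j+1}/\zeta\ge\ee^{z_j}/\zeta\ge\ee^{\zeta}/\zeta\ge2b\ge2|h|.\qedhere
\]
\end{proof}

Fix $b$ and $Z$ as in the lemma.

\subsection{Tests and models}

Let $H$ be a colouring of $K_N^{(r)}$ and $Q$ a partial colouring. Write $\Phi_H(Q)$ for the least number of coloured edges whose removal from $Q$ destroys all copies of $H$. For $U\subseteq[n]$, let $Q[U]$ be the part of $Q$ inside $U$. For an edge $e$, let $Q^{e\to a}$ and $Q^{e\to*}$ be obtained from $Q$ by giving $e$ colour $a$ and no colour, respectively. Define
\[
D(H,U,Q)=\bigl\{(e,a)\in W:\ \Phi_H(Q^{e\to a}[U\cup e])-\Phi_H(Q^{e\to*}[U\cup e])=1\bigr\}.
\]
The difference here is always $0$ or $1$. Every edge inside $U\cup e$ other than $e$ meets $U$. Hence $D(H,U,Q)$ depends on $Q$ only through the edges that meet $U$.

Put $\sigma=2r\alpha p\ee^{\Lambda}|W|/\eta$. Let $\DD$ be the family of \emph{tests}: the sets $D(H,U,Q)$ for which $Q$ colours at most $\sigma$ edges meeting $U$. As $\alpha p|W|\le\sigma\le|W|$, we have
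\[
\ln|\DD|\le s\ln k+n+\sigma\ln(\ee|W|/\sigma)\le s\ln k+n+2C_4mL\sigma .
\]
Since $C_4$ is large compared with $C_3$,
\[
\eta^{-1}L\cdot2C_4mL\sigma\le4rC_4m\,\ee^{(2C_3+1-C_4)m}\,p|W|\le p|W|/m .
\]
Together with \eqref{eq:large}, this gives
\begin{equation}\label{eq:tests}
\eta^{-1}L\ln\bigl(|\DD||W|\bigr)=O(p|W|/m).
\end{equation}

\begin{definition}[Models]
A \emph{model} is a pair $(t,w)$, where $t\subseteq W$ and $w\colon t\to[p\ee^{-b},1]$ takes values which are integer powers of $\ee$. The \emph{height} of $y\in t$ is the integer
\[
h(y)=\min\{\Lambda,\ \ln(w(y)/p)\}\in[-b,\Lambda],
\]
and $t^i$ denotes the set of elements of height $i$. The model \emph{fits} a template $u$ if $u\subseteq t$ and
\begin{align}
\sum_{y\in u}\frac1{w(y)}&\le3|W|,\label{eq:M1}\\
|D\cap t^i|&\le2\sum_{y\in D\cap t^i\cap u}\frac1{w(y)}+\eta|W|\qquad\text{for all $D\in\DD$ and all $i$.}\label{eq:M2}
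\end{align}
\end{definition}

Informally, the tests cannot tell $u$ from a random subset of $t$ that contains each $y$ with probability about $w(y)$.

\begin{lemma}\label{lem:model}
There is a set of $\exp(O(p|W|/\lambda))$ models such that every template is fitted by one of them.
\end{lemma}

\begin{proof}
Write $\ell=p\ee^{-b}$. For each $D'\subseteq W$ we first fix a list of at most $\lceil2|W|2^{\ell|D'|}\rceil$ subsets $R\subseteq D'$ with the following property: whenever $|D'\cap u|\le\ell|D'|/2$, some $R$ in the list is disjoint from $u$ and has $|R|\ge|D'|/4$. Such a list exists by Lemma~\ref{lem:cover}. Indeed, a uniformly random $R\subseteq D'$ avoids $u$ with probability at least $2^{-\ell|D'|}$. Given this, it contains at least half of $D'\setminus u$ with probability at least $1/2$.

Now let $u$ be a template. Start with $t=W$ and $w\equiv1$, and consider the potential
\[
\Psi=\sum_{y\in t}\Bigl(1+\ln\frac{w(y)}{\ell}\Bigr)+\sum_{y\in u}\frac1{w(y)} .
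\]
It is nonnegative, and initially it is $O(L|W|)$. As long as the model does not fit $u$, perform one of the following steps. Each preserves $u\subseteq t$.
\begin{enumerate}[(a)]
\item If \eqref{eq:M1} fails, multiply every value $w(y)<1$ by $\ee$. These elements contributed more than $2|W|$ to the sum in \eqref{eq:M1}. So $\Psi$ falls by at least $2(1-1/\ee)|W|-|W|\ge|W|/4$.
\item If \eqref{eq:M2} fails for $D'=D\cap t^i$ with $i>-b$, divide $w$ by $\ee$ on $D'$. Then $\Psi$ falls by
\[
|D'|-(\ee-1)\sum_{y\in D'\cap u}\frac1{w(y)}\ge\Bigl(1-\frac{\ee-1}2\Bigr)|D'|\ge\frac{\eta|W|}8 .
\]
\item If \eqref{eq:M2} fails for $D'=D\cap t^{-b}$, then $w\equiv\ell$ on $D'$, so $|D'\cap u|\le\ell|D'|/2$. Delete from $t$ a set $R$ from the list for $D'$ with $R\cap u=\emptyset$ and $|R|\ge|D'|/4$. Then $\Psi$ falls by $|R|\ge\eta|W|/4$.
\end{enumerate}
The process therefore stops after $O(L/\eta)$ steps.

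The final model can be reconstructed from the type of each step, the pair $(D,i)$ where relevant, and the position of $R$ in its list. Recording a step takes $O(\ln(|\DD||W|))$ bits, plus a further $\ell|D'|$ bits in case (c). The deleted sets are disjoint, so the sizes $|D'|$ in steps of type (c) sum to at most $4|W|$. By \eqref{eq:tests} and Lemma~\ref{lem:Z}(i), the whole record has $O(p|W|/m+\ell|W|)=O(p|W|/\lambda)$ bits.
\end{proof}

\subsection{From models to copies}

We next show that a colouring which is well represented in the model occurs in $u$. We need one inequality about sub-configurations. For $r\le j\le N$, put
\[
\Gamma_j=(j-r)m-\binom jr+1 .
\]

\begin{lemma}\label{lem:sub}
Let $A$ be an $N$-set, and let $h_e\in[-\Lambda,\Lambda]$, for $e\in A^{(r)}$, have sum at least $-C_1s$. Then for every $J\subseteq A$ of size $j\ge r$ we have $\Gamma_j\ge0$ and
\[
\sum_{e\in J^{(r)}}h_e+\Gamma_j\ln(1/p)\ge-2C_1(j-r)m-\Lambda .
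\]
\end{lemma}

\begin{proof}
Write $s_j=\binom jr$ and $\beta=(j-r)/(N-r)$. We have $s_j-1=\sum_{i=r}^{j-1}\binom i{r-1}$, and $\binom i{r-1}/i$ is nondecreasing in $i$. Hence
\[
\frac{s_j-1}{s-1}\le\frac{\sum_{i=r}^{j-1}i}{\sum_{i=r}^{N-1}i}=\beta\,\frac{j+r-1}{N+r-1}.
\]
Since $\beta(s-1)=(j-r)m$, it follows that
\begin{equation}\label{eq:Gamma}
\Gamma_j\ge\beta(s-1)\frac{N-j}{2N}\ge0 .
\end{equation}
The sum $\Sigma=\sum_{e\in J^{(r)}}h_e$ is at least $-C_1s-\Lambda(s-s_j)$, and it is at least $-\Lambda s_j$. Averaging these bounds with weights $\beta$ and $1-\beta$ gives
\[
\Sigma\ge-\beta C_1s-\Lambda-\Lambda\bigl[\beta(s-s_j)+(1-\beta)(s_j-1)\bigr].
\]
The inequality $\Gamma_j\ge0$ is equivalent to $(1-\beta)(s_j-1)\le\beta(s-s_j)$. Also $s-s_j\le(N-j)rs/N$ and $s\le\frac32(s-1)$. By \eqref{eq:Gamma}, the square bracket is thus at most $2\beta(N-j)rs/N\le6r\Gamma_j$. The lemma follows, as $6r\Lambda\le\ln(1/p)$ and $\beta s\le2(j-r)m$.
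\end{proof}

\begin{lemma}\label{lem:embed}
Let $(t,w)$ fit $u$, and let $H$ be a colouring of $K_N^{(r)}$. Suppose there is a probability distribution $\mu$ on $[n]^{(N)}$ such that
\begin{enumerate}[(i)]
\item for every $A$ in the support of $\mu$, the copy of $H$ on $A$ lies in $t$ and the heights of its elements sum to at least $-C_1s$;
\item $\mu(\{A:J\subseteq A\})\le(\ee^{C_2m}/n)^{|J|}$ for every $J\subseteq[n]$.
\end{enumerate}
Then $H$ occurs in $u$.
\end{lemma}

\begin{proof}
Consider a function $g\colon W\to[0,1]$ with $\sum_ag(e,a)\le1$ for each $e$. Let $Q_g$ be the random partial colouring in which each edge $e$ independently receives colour $a$ with probability $g(e,a)$. Independently, let $U$ contain each vertex with probability $\alpha$, and put
\[
F(g)=\E\,\Phi_H(Q_g[U]).
\]
Define
\[
g_0(y)=\frac{p\ee^{h(y)}}{2k}\quad(y\in t),\qquad g_1(y)=\frac{p\ee^{h(y)}}{k\,w(y)}\quad(y\in u),
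\]
and let both functions vanish elsewhere. Both are at most $1/k$, since $p\ee^{h(y)}\le w(y)\le1$. As $Q_{g_1}\subseteq u$, it is enough to prove that $F(g_1)>0$.

\medskip\noindent\emph{Step 1: comparing $F(g_0)$ with $F(g_1)$.}
Let $g_x=(1-x)g_0+xg_1$ for $x\in[0,1]$. The function $F$ is a polynomial, affine in the variables belonging to any one edge. Conditioned on $e\subseteq U$, the set $U$ has the distribution of $U\cup e$. Therefore
\[
\frac{\partial F}{\partial g(e,a)}=\alpha^r\,\Prob\bigl((e,a)\in D(H,U,Q_g)\bigr),
\]
and so
\begin{equation}\label{eq:path}
F(g_0)-F(g_1)=\alpha^r\int_0^1\E\sum_{y\in D(H,U,Q_{g_x})}\bigl(g_0(y)-g_1(y)\bigr)\,dx .
\end{equation}
For $D\in\DD$, summing \eqref{eq:M2} over the heights gives
\[
\sum_{y\in D}\bigl(g_0(y)-g_1(y)\bigr)\le\eta|W|\sum_{i\le\Lambda}\frac{p\ee^i}{2k}\le\eta p\ee^\Lambda|W| .
\]
For an arbitrary set $D$, the left side is at most $\sum_yg_0(y)\le p\ee^\Lambda|W|$.

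By \eqref{eq:M1} we have $\sum_yg_x(y)\le2p\ee^\Lambda|W|$. So the expected number of edges that meet $U$ and are coloured by $Q_{g_x}$ is at most $2r\alpha p\ee^\Lambda|W|=\eta\sigma$. By Markov's inequality, $D(H,U,Q_{g_x})\in\DD$ with probability at least $1-\eta$. Now \eqref{eq:path} yields
\begin{equation}\label{eq:step1}
F(g_0)-F(g_1)\le2\eta\alpha^rp\ee^\Lambda|W|\le2k\,\ee^{(1-C_3)m}\,\alpha^rn^rp .
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound on $F(g_0)$.}
For $A$ in the support of $\mu$ and $e\in A^{(r)}$, let $y_{A,e}$ be the element on $e$ of the copy of $H$ on $A$. Put
\[
\nu(A)=\mu(A)\,\alpha^{-N}\prod_{e\in A^{(r)}}g_0(y_{A,e})^{-1}
\]
if this copy lies in $Q_{g_0}[U]$, and $\nu(A)=0$ otherwise. Then $X=\sum_A\nu(A)$ has mean $1$. If $A\cap A'=J$, then
\[
\E\,\nu(A)\nu(A')\le\mu(A)\mu(A')\,\alpha^{-|J|}\prod_{e\in J^{(r)}}g_0(y_{A,e})^{-1}.
\]
By (ii), the sum of these expectations over all $A'$ with $A\cap A'=J$ is at most $\mu(A)\xi(A,J)$, where
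\[
\xi(A,J)=\Bigl(\frac{\ee^{C_2m}}{\alpha n}\Bigr)^{|J|}\prod_{e\in J^{(r)}}g_0(y_{A,e})^{-1}.
\]

Suppose $j=|J|\ge r$. We have
\[
n^{-(j-r)}p^{-\binom jr+1}=(np^m)^{-(j-r)}p^{\Gamma_j}\qquad\text{and}\qquad\binom jr-1\le(j-r)m .
\]
Hence (i) and Lemma~\ref{lem:sub} give
\[
\xi(A,J)\le\frac{2k\,\ee^{rC_2m+\Lambda}}{\alpha^rn^rp}\biggl(\frac{(2k)^m\,\ee^{(C_2+2C_1)m}}{\alpha\,np^m}\biggr)^{j-r}.
\]
By \eqref{eq:p}, $\alpha np^m\ge(C_5\ee^{-C_4})^m$. So the expression in large parentheses is at most $1/N$ when $C_5$ is large. As $\sum_{j\ge r}\binom NjN^{r-j}\le N^r$, we obtain
\[
\sum_{J\subseteq A,\ |J|\ge r}\xi(A,J)\le\Xi:=\frac{2kN^r\ee^{rC_2m+\Lambda}}{\alpha^rn^rp}=\frac{\ee^{O(m)}}{\alpha^rn^rp}.
\]
The sets $J$ with $1\le|J|<r$ contribute at most $\sum_{j=1}^{r-1}(N\ee^{C_2m}/\alpha n)^j$. By \eqref{eq:large}, this quantity and $\Xi$ are each at most $1/32$. Thus $\operatorname{Var}X\le1/16$.

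For $y\in W$, let $\nu(y)$ be the total $\nu$-weight of the copies containing $y$. Two copies share at most $s$ elements, and share none unless their vertex sets have at least $r$ common vertices. Therefore $\E\sum_y\nu(y)^2\le s\Xi$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both $X\ge1/2$ and $\sum_y\nu(y)^2\le4s\Xi$. In that case any set $R$ meeting all copies of $H$ in $Q_{g_0}[U]$ satisfies
\[
\frac12\le\sum_{y\in R}\nu(y)\le\sqrt{4s\Xi|R|}.
\]
Consequently
\[
F(g_0)\ge\frac1{32s\Xi}\ge\ee^{-O(m)}\alpha^rn^rp .
\]
The implicit constant does not depend on $C_3$. For large $C_3$ this bound exceeds the right side of \eqref{eq:step1}, so $F(g_1)>0$.
\end{proof}

\subsection{Thinning the palettes}

A model may have elements of negative height on every edge, in which case condition (i) of Lemma~\ref{lem:embed} can fail. We repair this by deleting the low elements from a few random palettes. Given a model $(t,w)$ and a template $t'\subseteq t$, call an $N$-set $A$ \emph{heavy} for $t'$ if
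\[
\sum_{e\in A^{(r)}}\ \min_{a\in t'(e)}h(e,a)\ge-C_1s .
\]

\begin{lemma}\label{lem:thin}
For each model $(t,w)$ there is a list of $\exp(O(p|W|/\lambda))$ templates $t'\subseteq t$ with the following property. If the model fits $u$, then some $t'$ in the list contains $u$, and all but at most $\frac\eps2\binom nN$ of the $N$-sets are heavy for this $t'$.
\end{lemma}

\begin{proof}
Take independent copies $Z_e$ of $Z$, one for each edge, and let
\[
t'=\{(e,a)\in t:h(e,a)\ge Z_e\}.
\]
Suppose the model fits $u$. We show that $t'$ is as required with probability at least $\frac12\exp(-O(p|W|/\lambda))$. Lemma~\ref{lem:cover} and \eqref{eq:large} then give the list, from which we discard any entries with an empty palette.

Let $h_u(e)=\min_{a\in u(e)}h(e,a)$. By \eqref{eq:M1}, for each $z\le\Lambda$ at most $3p\ee^z|W|$ edges have $h_u(e)<z$. Parts (ii) and (i) of Lemma~\ref{lem:Z} give
\begin{align*}
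\Prob(u\subseteq t')=\prod_e\Prob\bigl(Z\le h_u(e)\bigr)&\ge\exp\Bigl(-2\sum_e\Prob\bigl(Z>h_u(e)\bigr)\Bigr)\\
&\ge\exp\bigl(-6p|W|\,\E\,\ee^Z\bigr)=\exp\bigl(-O(p|W|/\lambda)\bigr).
\end{align*}
Condition on $u\subseteq t'$. The variables $Z_e$ remain independent. Call $e$ \emph{clean} if $h_u(e)=\Lambda$. For a clean edge the distribution of $Z_e$ is unchanged, and $t(e)$ has a colour of height $\Lambda$.

Let $A$ be a uniformly random $N$-set. The proportion of edges that are not clean is at most $3kp\ee^\Lambda\le1/\Lambda$, and each such edge contributes at least $-\Lambda$ to the sum defining heaviness. By Markov's inequality, they contribute less than $-C_1s/2$ in total with probability at most $2/C_1$.

Now fix $A$. For each clean $e\in A^{(r)}$, put
\[
h_e=\min_{a\in t(e)}h(e,a),\qquad Y_e=\min_{a\in t'(e)}h(e,a)-h_e\in[0,2\Lambda].
\]
Let $Y=\sum_eY_e$ and $\bar Y=\E Y$. By Lemma~\ref{lem:Z}(iii), $h_e\ge-\E Y_e/2$. So the clean edges contribute at least $Y-\bar Y/2$. Since $\operatorname{Var}Y\le2\Lambda\bar Y$ and $\Lambda\le s$, Chebyshev's inequality gives
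\[
\Prob\Bigl(Y-\frac{\bar Y}2<-\frac{C_1s}2\Bigr)\le\frac{8\Lambda\bar Y}{(\bar Y+C_1s)^2}\le\frac{2\Lambda}{C_1s}\le\frac2{C_1}.
\]
The expected proportion of $N$-sets that are not heavy is therefore at most $4/C_1=\eps/4$. With conditional probability at least $1/2$, this proportion is at most $\eps/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\TT$ be the union of the lists from Lemma~\ref{lem:thin} over the models from Lemma~\ref{lem:model}. Then $\ln|\TT|=O(p|W|/\lambda)$. Since $p\le\ee C_5L^{2/m}n^{-1/m}$ and $\Lambda=\Theta(\min\{L,m\})$, this proves (ii).

For (i), let $u$ be a template. Choose one of our models $(t,w)$ that fits $u$, and take $t'\in\TT$ as in Lemma~\ref{lem:thin}. We show that $t'$ is the required container. List the elements of each $N$-set in increasing order, and put
\[
d=\frac{\eps n}{4N^2k^{\binom{N-1}{r-1}}}.
\]
A \emph{fibre} is specified by a position $i\in[N]$, an $(N-1)$-set $B$, and a colouring $\chi$ of the edges of $K_N^{(r)}$ that contain $i$. It consists of the $N$-sets $A$ such that deleting the $i$th element of $A$ leaves $B$, and $t'$ contains the copy of $\chi$ on $A$.

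Start with the family of sets that are heavy for $t'$. While some fibre has at least one but fewer than $d$ members in the current family, delete those members. Each fibre is used at most once. As $n\ge2N$, the number of deleted sets is at most
\[
N\binom n{N-1}k^{\binom{N-1}{r-1}}d\le\frac\eps2\binom nN .
\]
The final family $\Omega$ therefore contains all but at most $\eps\binom nN$ of the $N$-sets.

Suppose that $H$ occurs in $t'$ on some member of $\Omega$. Let $\Omega_H\ne\emptyset$ be the family of all members of $\Omega$ on which it does so. Given $A\in\Omega_H$ and $i\in[N]$, consider the fibre through $A$ for the position $i$ and the colours prescribed by $H$. It has at least $d$ members in $\Omega$, and all of them lie in $\Omega_H$. Thus any one element of $A$ can be chosen in at least $d$ ways, keeping the others fixed, without leaving $\Omega_H$.

Generate a random member of $\Omega_H$ one element at a time, in increasing order. At each step, choose uniformly among the values for which the sequence so far extends to a member of $\Omega_H$. There are always at least $d$ choices. So any $j$ given positions take prescribed values with probability at most $d^{-j}$. By \eqref{eq:C2}, the resulting distribution $\mu$ satisfies
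\[
\mu(\{A:J\subseteq A\})\le(N/d)^{|J|}\le(\ee^{C_2m}/n)^{|J|}.
\]
Every member of $\Omega_H$ is heavy, so the copy of $H$ on it has total height at least $-C_1s$. By Lemma~\ref{lem:embed}, $H$ occurs in $u$. \qed

\section{Counting and transference}\label{sec:counting}

Let $\PP$ be an order-hereditary property with every $\PP_n$ nonempty. As in~\cite{FOU}, its \emph{extremal entropy} $\ex(n,\PP)$ is the largest entropy of a template $t$ with $\langle t\rangle\subseteq\PP_n$. Write $\pi_n(\PP)=\ex(n,\PP)/\binom nr$.

\begin{corollary}[Counting]\label{cor:count}
For every $\delta>0$ there is $c=c(r,k,\delta)>0$ such that, for every such $\PP$ and all $r<N\le c(\ln n)^{1/(r-1)}$,
\[
\pi_n(\PP)\binom nr\le\log_k|\PP_n|\le\bigl(\pi_N(\PP)+\delta\bigr)\binom nr .
\]
\end{corollary}

\begin{proof}
The lower bound holds by definition. For the upper bound we may assume $\delta<1$, and we apply Theorem~\ref{thm:main} with $\eps=\delta/2$. Let $u$ be a template with $\langle u\rangle\subseteq\PP_n$, and let $t$ be its container. For all but an $\eps$-proportion of the $N$-sets $A$, every colouring occurring in $t$ on $A$ belongs to $\PP_N$. Averaging the entropy of $t$ over the $N$-sets gives
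\begin{equation}\label{eq:ent}
\Ent(t)\le\bigl(\pi_N(\PP)+\eps\bigr)\binom nr .
\end{equation}
Hence $\log_k|\PP_n|\le\log_k|\TT|+(\pi_N(\PP)+\eps)\binom nr$. If $c$ is small then $L$ is large, and so $\log_k|\TT|=O\bigl((1+L)\ee^{-L}n^r\bigr)\le\eps\binom nr$.
\end{proof}

The sequence $\pi_n(\PP)$ is nonincreasing, by averaging. Letting $N\to\infty$ slowly thus recovers the counting theorem~\cite[Corollary~2.15]{FOU}. Here the threshold for $n$ does not depend on $\PP$, and Proposition~\ref{prop:range} shows that the range of $N$ is optimal up to the value of $c$.

Let $T_{n,\rho}$ be the random template in which each palette is independently $[k]$ with probability $\rho$, and $\{1\}$ otherwise. Since $\TT$ does not depend on the property, a single event handles all properties, whether monotone or not.

\begin{corollary}[Transference]
For every $\delta>0$ there is $C=C(r,k,\delta)$ such that the following holds whenever $n\ge N>r$ and $C(1+L)^{2/m}n^{-1/m}\le\rho\le1$. With probability at least $1-\exp(-\rho n^r/C)$, for all $\PP$ as above and all templates $u\subseteq T_{n,\rho}$ with $\langle u\rangle\subseteq\PP_n$,
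\[
\Ent(u)\le\rho\bigl(\pi_N(\PP)+\delta\bigr)\binom nr .
\]
\end{corollary}

\begin{proof}
Assume $\delta<1$, and take $\TT$ from Theorem~\ref{thm:main} with $\eps=\delta/2$. Let $G$ be the set of edges with palette $[k]$ in $T_{n,\rho}$. For fixed $t\in\TT$, Bernstein's inequality shows that
\[
\sum_{e\in G}\log_k|t(e)|\le\rho\Ent(t)+\eps\rho\binom nr
\]
fails with probability at most $\exp(-\eps^2\rho\binom nr/3)$. For large $C$ we can take a union bound over $\TT$. If $t$ is the container of $u\subseteq T_{n,\rho}$, then $\Ent(u)$ is at most the sum on the left, and \eqref{eq:ent} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A tower of rare colours}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=K(k,\eps)$ be large, and put
\[
\beta=\ee^{-K-1},\qquad \kappa=\frac{1-\eps}{2(k+K+1)} .
\]
For $1\le j<k$, let $y_j=\log^{(k-1-j)}\min\{L,s\}$ and $x_j=\beta y_j/y_1$, and let $x_k=\ee^L$. Then $\beta=x_1\le\dots\le x_k$. Define $\FF$ to be the set of colourings $H$ of $K_N^{(r)}$ with
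\[
\sum_e\ln x_{H(e)}\le-Ks .
\]

\begin{quote}
\emph{Claim.} If a template $t$ has at most $\eps\binom nN$ bad sets, then some colour $j<k$ is missing from more than a $\kappa/y_j$ proportion of its palettes.
\end{quote}

Suppose not. Let $H$ be obtained by choosing the least colour of each palette on a uniformly random $N$-set $A$. Then
\[
\frac1s\sum_e\ln x_{H(e)}\le\ln\beta+\sum_{j<k}\delta_j(A)\ln\frac{x_{j+1}}{x_j},
\]
where $\delta_j(A)$ is the proportion of the palettes in $A$ that miss $j$. By assumption, $\E\,\delta_j(A)\le\kappa/y_j$.

For $j\le k-2$ we have $\ln(x_{j+1}/x_j)\le\ln y_{j+1}\le y_j$, so the $j$th term has mean at most $\kappa$. For the last term we use $\ln(x_k/x_{k-1})\le L+K+1$. If $L\le s$, this term has mean at most $\kappa(K+2)$. If $L>s$, then $y_{k-1}=s$, and the term is nonzero with probability at most $\kappa$.

In either case the sum over $j$ exceeds $1$ with probability at most $\kappa(k+K)<1-\eps$. So $H\in\FF$ with probability greater than $\eps$. This contradiction proves the claim.

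Now colour each edge of $K_n^{(r)}$ independently, using each colour $j<k$ with probability $x_j\ee^{-L}$ and colour $k$ otherwise. This is possible because $x_j\ee^{-L}\le\beta\le1/k$. Call the result $c$. A given member of $\FF$ appears on a given $N$-set with probability at most $\ee^{-Ls-Ks}$.

Obtain $c'$ from $c$ by giving colour $k$ to all edges of all bad sets. This destroys every bad set and creates none. Since $\binom nN\le\binom nrn^{N-r}=\binom nr\ee^{L(s-1)}$, the expected number of recoloured edges is at most
\[
s\,(k\ee^{-K})^s\,\ee^{-L}\binom nr\le\frac M8,\qquad\text{where } M=\frac{\kappa\beta}{y_1}\,\ee^{-L}\binom nr .
\]
Here we used $y_1\le s$, $s\ge3$ and the choice of $K$. So with probability at least $1/2$, at most $M/2$ edges are recoloured.

Let $\TT$ be an $(\FF,\eps)$-container family. As $c'$ realises a member of $\TT$, with probability at least $1/2$ there is $t\in\TT$ such that $c(e)\notin t(e)$ for at most $M/2$ edges $e$.

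On the other hand, fix $t\in\TT$ and take $j$ from the claim. The number of edges with $c(e)=j\notin t(e)$ is binomial, with mean at least $(\kappa/y_j)x_j\ee^{-L}\binom nr=M$. By the Chernoff bound, it is at most $M/2$ with probability at most $\ee^{-M/8}$. Hence $|\TT|\ge\frac12\ee^{M/8}$, which proves the theorem.
\end{proof}

\subsection{The range in the counting theorem}

\begin{proposition}\label{prop:range}
There is $C=C(r,k)$ such that, whenever $n\ge N\ge C(\ln n)^{1/(r-1)}$ and $N>r$, some order-hereditary property $\PP$ satisfies
\[
\log_k|\PP_n|\ge\binom nr-1\qquad\text{and}\qquad\pi_N(\PP)\le1-\log_k\tfrac43 .
\]
\end{proposition}

\begin{proof}
Let $\PP$ consist of the colourings in which no $N$-set has more than $3s/4$ edges of one colour. If a template for $K_N^{(r)}$ has all its realisations in $\PP_N$, then each colour lies in at most $3s/4$ of its palettes. Its average palette size is thus at most $3k/4$, and the bound on $\pi_N(\PP)$ follows by concavity.

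By Hoeffding's inequality, a uniformly random colouring of $K_n^{(r)}$ lies outside $\PP_n$ with probability at most $kn^N\ee^{-s/8}$. Since $s\ge(N/r)^r$, this is at most $1/2$ when $C$ is large.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Slowly growing $N$}

Two ranges are not settled by Corollary~\ref{cor:order}. When $N^{r-1}<\ln\ln n$, our upper bound carries the extra factor $(1+L)^{2/m}$. When $k=2$ and $N^{r-1}<\sqrt{\ln n}$, the denominators $\min\{L,m\}$ and $\min\{L,s\}$ in our two theorems may differ by a factor of order $N$. We expect the lower bound to be the correct one in the second case, provided $N^{r-1}\ge\ln\ln n$, but we have not proved this.

\begin{problem}
Determine the order of $\tau(n,N)$ in these ranges. In particular, which power of $\log n$ is correct for each fixed $N$?
\end{problem}

\subsection{Other host structures}

Falgas-Ravry, O'Connell and Uzzell also obtain containers for colourings of more general hosts, such as hypercubes. Our proof uses a feature of complete hypergraphs: restricting to a proportion $\alpha$ of the vertices raises the relevant threshold only by a factor of about $\alpha^{-1/m}$. It does not directly cover those hosts.

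\begin{problem}
Find the analogue of Corollary~\ref{cor:order} for colourings of the $n$-dimensional hypercube with forbidden subcubes of growing dimension.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ale} V.~E. Alekseev. On the entropy values of hereditary classes of graphs. \emph{Discrete Math. Appl.}, 3:191--200, 1993.

\bibitem{ACDFM} L.~Arag\~ao, M.~Campos, G.~Dahia, R.~Filipe and J.~P. Marciano. An exponential upper bound for induced Ramsey numbers. arXiv:2509.22629.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{BS} J.~Balogh and W.~Samotij. An efficient container lemma. \emph{Discrete Anal.}, 2020:17.

\bibitem{BN} B.~Bollob\'as and V.~Nikiforov. The number of graphs with large forbidden subgraphs. arXiv:1001.4249.

\bibitem{BT} B.~Bollob\'as and A.~Thomason. Hereditary and monotone properties of graphs. In \emph{The Mathematics of Paul Erd\H{o}s II}, pages 70--78. Springer, 1997.

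\bibitem{CC} Campos and Cheng. Containers meets Park--Pham. arXiv:2612.07914.

\bibitem{CS} M.~Campos and W.~Samotij. Towards an optimal hypergraph container lemma. arXiv:2408.06617.

\bibitem{CG} D.~Conlon and W.~T. Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.}, 184:367--454, 2016.

\bibitem{FOU} V.~Falgas-Ravry, K.~O'Connell and A.~Uzzell. Multicolour containers, extremal entropy and counting. arXiv:1801.05195.

\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45:653--750, 1998.

\bibitem{MNS} F.~Mousset, R.~Nenadov and A.~Steger. On the number of graphs without large cliques. arXiv:1312.1143.

\bibitem{Nen} R.~Nenadov. Simplified dense model theorem for random discrete structures. arXiv:2610.39176.

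\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.

\bibitem{Terry} C.~Terry. Structure and enumeration theorems for hereditary properties in finite relational languages. arXiv:1607.04902.

\bibitem{TTV} L.~Trevisan, M.~Tulsiani and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{24th IEEE Conference on Computational Complexity}, pages 126--136, 2009.

\end{thebibliography}
\end{document}
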